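# Modules over $C\tau^n$ and the $n$-ary Steenrod algebra: a proof by dimension shifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chua proved that finite type $C\tau^n$-modules in $\mathbb F_p$-synthetic spectra embed contravariantly in modules over the $n$-ary Steenrod algebra. We give a simpler proof. The failure of full faithfulness at a spectrum $Y$ is measured by an object $D(Y)$. This object is bounded above independently of $Y$, and it is the desuspension of $D(Y')$ for another finite type spectrum $Y'$. Hence it is zero. A short additional argument covers $n=\infty$.

## 1. Introduction

Fix a prime $p$ and $1\le n\le\infty$. Write $H=H\mathbb F_p$, and write $H_*$ and $H^*$ for mod $p$ homology and cohomology. Mapping spectra are denoted by $F$. Truncations are denoted by subscripts, as in $E_{\ge0}$, $E_{<n}$ and $E_{[0,n)}$.

The *$n$-ary Steenrod algebra* $A=\mathcal A^{(n)}$ is a graded $\mathbb E_1$-ring, and the *$n$-ary cohomology* $hX$ of a spectrum $X$ is a graded left $A$-module. In weight $k$ they are
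$$A_k=F(H,\Sigma^kH)_{[0,n)},\qquad (hX)_k=F(X,\Sigma^kH)_{[0,n)}.$$
The products are given by composition. Formally, one applies the lax monoidal functor $E\mapsto((\Sigma^kE)_{[0,n)})_{k\in\mathbb Z}$ to the ring $F(H,H)$ and its module $F(X,H)$. Thus
$$\pi_j(hX)_k=\begin{cases}H^{k-j}X&0\le j<n,\\ 0&\text{otherwise.}\end{cases}\tag{1}$$
For $A$-modules, "degree" and "connective" refer to $j$.

Let $\mathrm{Syn}$ be Pstrągowski's $\infty$-category of $H$-based synthetic spectra, with synthetic analogue functor $\nu\colon\mathrm{Sp}\to\mathrm{Syn}$.

- For $n<\infty$, put $\mathcal C=\mathrm{Mod}_{C\tau^n}(\mathrm{Syn})$ and $\nu_nX=C\tau^n\otimes\nu X$.
- For $n=\infty$, let $\mathcal C\subset\mathrm{Syn}$ consist of the hypercomplete objects, and let $\nu_\infty X$ be the hypercompletion of $\nu X$.

We say that a spectrum $Y$ has *finite type* if it is bounded below and each $H_kY$ is finite.

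**Theorem.** *There is a colimit-preserving functor $\mathcal H\colon\mathcal C\to\mathrm{Mod}_A^{\mathrm{op}}$, with $\mathcal H\nu_n\simeq h$, such that*
$$F_{\mathcal C}(V,Z)\longrightarrow F_A(\mathcal HZ,\mathcal HV)\tag{2}$$
*is an equivalence for every $V\in\mathcal C$ and every $Z$ in the thick subcategory generated by the objects $\nu_nY$ with $Y$ of finite type. In particular, $\mathcal H$ is fully faithful on that subcategory.*

### Previous work

Baues computed the secondary Steenrod algebra [Ba], and Baues and Jibladze related it to the Adams $E_3$ page [BJ]. The theorem is due to Chua [C, Theorems 1.1 and 5.6]. Chua states it for bounded below spectra with finitely generated integral homology groups, and all of these have finite type in our sense. Other descriptions of categories of synthetic spectra have appeared since [PP, BP], but I know of no other proof of this theorem.

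Chua writes $\nu_nY$ as the totalization of its cobar resolution and passes (2) through that limit. This takes three ingredients.

1. The resolution converges [C, Lemma 5.9]. For finite $n$ this is quoted from Burklund–Hahn–Senger [BHS, Appendix A]. For $n=\infty$ it uses that appendix, Pstrągowski's description of hypercompletion, and Bousfield's convergence theorem [Bo, Theorem 6.6].
2. The functor $\mathcal H$ preserves this particular limit [C, Lemma 5.10].
3. Certain infinite sums in $\mathcal C$ are products [C, Lemma 5.7 and Corollary 5.8]. This rests on a vanishing line for synthetic homotopy groups, obtained by comparing them with comodule Ext groups.

### What is new

The contribution is the proof, which uses none of these three results. For finite $n$, the convergence argument is replaced by the observation that both sides of (2), evaluated on generators, vanish in degrees $\ge n$ regardless of $Y$. A dimension shift then finishes the proof (§4). Comodules, spectral sequences, totalizations and completions do not appear. For $n=\infty$ we reduce to an elementary fact about one tower of ordinary spectra, which we prove (§5).

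Dimension shifting is classical; compare the lemma on way-out functors in [Ha, I.7]. The functor $\mathcal H$ is Chua's, as is the use of the Yoneda lemma for Eilenberg–Mac Lane spectra. We include the construction with proofs in §3, so no result of [C] is assumed.

## 2. Background

Call a cofibre sequence of spectra *short* if it induces a short exact sequence on $H_*$. The letter $P$ always denotes a finite spectrum.

By definition, $\mathrm{Syn}$ consists of the additive sheaves of spectra on finite spectra, where a cover is a single $H_*$-surjection. It is stable and presentable. We use the following foundational facts from [P].

**(S1)** An additive presheaf is a sheaf if and only if it takes short sequences to fibre sequences [P, Theorem 2.8]. Limits of sheaves are computed sectionwise.

**(S2)** $\mathrm{Syn}$ has the usual t-structure on sheaves [P, Proposition 2.16]. To truncate, one truncates sectionwise and sheafifies. An object $Z$ lies in degrees $<m$ if and only if every $Z(P)$ does.

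**(S3)** Put $yX=F(-,X)$. Then $\nu X=(yX)_{\ge0}$ and $F(\nu P,Z)\simeq Z(P)$. The functor $\nu$ preserves filtered colimits and takes short sequences to cofibre sequences [P, Lemmas 4.4, 4.11 and 4.23].

**(S4)** The map $\tau\colon\Sigma\nu\Sigma^{-1}X\to\nu X$ is the $1$-connective cover [P, Lemma 4.29]. Iterating gives $C\tau^n\otimes\nu X\simeq(\nu X)_{<n}$ for finite $n$. The algebra structure on $C\tau^n$ is the one it has as a truncation of the unit.

Call a sheaf $Z$ *acyclic* if its homotopy sheaves vanish, that is, if every class in every $\pi_jZ(P)$ dies on some cover of $P$. Hypercompletion is the exact localization that kills the acyclic sheaves. Sheaves that are bounded above are hypercomplete, and hence so are their limits.

For every $n$, the functor $\nu_n$ is $\nu$ followed by the left adjoint of the exact, conservative forgetful functor $\mathcal C\to\mathrm{Syn}$. So $\nu_n$ preserves filtered colimits, takes short sequences to cofibre sequences, and satisfies
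$$F_{\mathcal C}(\nu_nP,Z)\simeq Z(P).\tag{3}$$

## 3. The functor

**Lemma 1.** *If $K$ is a sum of shifts of $H$ and $X$ is any spectrum, then $\nu_n$ induces an equivalence*
$$F(X,K)_{[0,n)}\simeq F_{\mathcal C}(\nu_nX,\nu_nK).$$

*Proof.* We have $\pi_jF(X,K)=\mathrm{Hom}_{\mathbb F_p}(H_*X,\pi_{*+j}K)$, which takes short sequences to short exact sequences. By (S1), the presheaf $F(-,K)_{[0,m)}$ is therefore already a sheaf for every $m\le\infty$. In particular, $\nu K$ is the limit of its truncations and so is hypercomplete. With (S2) and (S4) this gives $(\nu_nK)(P)=F(P,K)_{[0,n)}$ for every $n$. By (3), the lemma holds for finite $X$.

It remains to see that both sides take filtered colimits in $X$ to limits. The right side does because $\nu_n$ preserves filtered colimits. For the left side, it suffices to check each Postnikov layer. Since $\mathbb F_p$ is a field, the discrete spectrum $\pi_jF(X,K)$ equals $\mathrm{RHom}_{\mathbb F_p}(H_*X,\pi_{*+j}K)$, formed in graded vector spaces. This takes filtered colimits in $X$ to limits. ∎

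Let $\mathcal M\subset\mathrm{Sp}$ be the full subcategory of finite sums of shifts of $H$. Let $\mathcal M_n$ be its homotopy $n$-category, obtained by truncating mapping spaces to degrees $<n$.

The $A$-module $h\Sigma^kH$ is free on the identity class, which has weight $k$. So for $M\in\mathcal M$ the functor $h$ induces
$$F(X,M)_{[0,n)}\simeq F_A(hM,hX).\tag{4}$$
By Lemma 1 and (4), the functors $\nu_n$ and $h$ embed $\mathcal M_n$ fully faithfully in $\mathcal C$ and in $\mathrm{Mod}_A^{\mathrm{op}}$ respectively.

Write $\mathrm{Fun}^{\oplus}$ for additive functors, and consider
$$\rho\colon\mathrm{Mod}_A\to\mathrm{Fun}^{\oplus}(\mathcal M_n,\mathrm{Sp}),\qquad N\mapsto F_A(h(-),N).$$
This functor preserves colimits. By (4) it takes the compact generators $hM$ to the corepresentable functors $F(M,-)_{[0,n)}$, which are compact generators of the target. By the Yoneda lemma it is an equivalence on mapping spectra between these generators. Hence $\rho$ is an equivalence. Define
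$$\mathcal HV=\rho^{-1}F_{\mathcal C}(V,\nu_n(-)).$$

Visibly, $\mathcal H$ takes colimits in $\mathcal C$ to limits of modules. By Lemma 1 and (4), both $\rho\mathcal H\nu_nX$ and $\rho hX$ are the functor $F(X,-)_{[0,n)}$ on $\mathcal M$. This identification descends uniquely to $\mathcal M_n$, because spectra in degrees $[0,n)$ form an $n$-category. Thus $\mathcal H\nu_n\simeq h$.

Since $\mathcal C$ is presentable, $\mathcal H\colon\mathcal C\to\mathrm{Mod}_A^{\mathrm{op}}$ has a right adjoint $G$ [L, Proposition 5.5.2.2]. Put $T=G\mathcal H$. This is an exact endofunctor of $\mathcal C$ with a unit $\eta\colon\mathrm{id}\to T$. By (3),
$$(T\nu_nY)(P)\simeq F_A(hY,hP).\tag{5}$$

## 4. The proof

Call $Z\in\mathcal C$ *good* if (2) is an equivalence for all $V$. Equivalently, $\eta\colon Z\to TZ$ is an equivalence. Good objects form a thick subcategory, so we must show that $\nu_nY$ is good when $Y$ has finite type.

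**Lemma 2.** *If $Y$ has finite type, then $\nu_n(H\otimes Y)$ is good.*

*Proof.* For $M\in\mathcal M$, the functor $\rho\mathcal H\nu_nM$ is corepresented by $M$. So $\nu_nM$ is good by the Yoneda lemma.

The spectrum $K=H\otimes Y$ is a sum of spectra $K_i=\Sigma^{k_i}H$, with finitely many $k_i$ below any given bound. The projections therefore give $K\simeq\prod K_i$ and $\bigoplus H^*K_i\cong H^*K$. Truncation commutes with products of spectra, so Lemma 1 and (1) give, respectively,
$$\nu_nK\simeq\prod\nu_nK_i,\qquad \bigoplus hK_i\simeq hK.$$
Hence the map (2) for $\nu_nK$ is the product of the maps (2) for the good objects $\nu_nK_i$. ∎

Given $Y$ of finite type, put $Y_0=Y$ and define $Y_{s+1}$ by the cofibre sequence
$$Y_s\longrightarrow H\otimes Y_s\longrightarrow Y_{s+1}.\tag{6}$$
This sequence is short, because the multiplication of $H$ splits the first map on homology. Each $Y_s$ has finite type by the Künneth formula, since $H$ has finite type.

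**Proof of the theorem for $n<\infty$.** Put
$$D(X)=\mathrm{fib}(\eta\colon\nu_nX\to T\nu_nX).$$

First, $D(X)(P)$ lies in degrees $<n$ for all $X$ and $P$. Indeed, $(\nu_nX)(P)$ does by (S2) and (S4). So does $(T\nu_nX)(P)=F_A(hX,hP)$, because $A$ and $hX$ are connective and $hP$ lies in degrees $<n$.

Second, $D$ takes (6) to a cofibre sequence whose middle term vanishes by Lemma 2. So $D(Y_s)\simeq\Sigma^{-1}D(Y_{s+1})$.

Together these give
$$\pi_jD(Y)(P)\cong\pi_{j+s}D(Y_s)(P)=0\qquad\text{as soon as } j+s\ge n.$$
Thus $D(Y)=0$, and $\nu_nY$ is good. ∎

## 5. The case $n=\infty$

The boundary maps of (6) form a tower $\cdots\to\Sigma^{-2}Y_2\to\Sigma^{-1}Y_1\to Y$. Let $W$ be its limit. The first half of the next proof is a classical argument; compare [A, Part III, §15].

**Lemma 3.** *The sheaf $yW$ is acyclic.*

*Proof.* We first show that $H_*W=0$. Suppose $Y$ is $c$-connective. The fibre $I$ of $\mathbb S\to H$ is connective, so every $\Sigma^{-s}Y_s\simeq I^{\otimes s}\otimes Y$ is $c$-connective. Consider the exact functor
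$$E\longmapsto\mathrm{cofib}\big(E\otimes W\to\lim_s E\otimes\Sigma^{-s}Y_s\big).$$
It vanishes on finite spectra. It takes $m$-connective spectra to $(m+c-1)$-connective spectra, because a sequential limit lowers connectivity by at most one. Since $H$ has finite skeleta, it vanishes on $H$. The maps in the tower are zero on homology, so the Milnor sequence gives $H_*W=0$.

A class in $\pi_j(yW)(P)$ is a map $f\colon P\to\Sigma^{-j}W$. Write the target as a filtered colimit of finite spectra. Since $H_*P$ is finite and $H_*W=0$, the map $f$ factors through a map $g\colon P\to P'$ of finite spectra with $H_*g=0$. Then $\mathrm{fib}(g)\to P$ is a cover on which $f$ dies. ∎

**Proof of the theorem for $n=\infty$.** Work in $\mathrm{Syn}$, and let $D(X)$ be the fibre of the composite
$$\nu X\to\nu_\infty X\xrightarrow{\ \eta\ }T\nu_\infty X.$$
The hypercompletion of $D(Y)$ is the fibre of $\eta$ at $\nu_\infty Y$. By Lemma 3, it suffices to show that $D(Y)\simeq yW$.

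If a functor $U\colon\mathrm{Sp}\to\mathrm{Syn}$ takes short sequences to cofibre sequences, use the boundary maps of (6) to define
$$\Lambda U=\lim_s\Sigma^{-s}U(Y_s).$$
This construction is exact in $U$. We apply it to the two fibre sequences of functors
$$D\to\nu\to T\nu_\infty,\qquad \nu\to y\to y_{<0}.$$
In each, $\Lambda$ kills the third term.

- By (5), $(\Lambda T\nu_\infty)(P)=F_A(\mathrm{colim}_s\,\Sigma^shY_s,\,hP)$. The colimit is zero because $\Sigma^shY_s$ is $s$-connective.
- The sections of $\Sigma^{-s}(yY_s)_{<0}$ lie in degrees $<-s$, so their limit is zero.

Hence $\Lambda D\simeq\Lambda\nu\simeq\Lambda y\simeq yW$.

Finally, $\nu(H\otimes Y_s)$ is hypercomplete by the proof of Lemma 1, so $D(H\otimes Y_s)=0$ by Lemma 2. The tower defining $\Lambda D$ therefore consists of equivalences, and $D(Y)\simeq\Lambda D\simeq yW$. ∎
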